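\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{enumerate,amssymb}

\title{Derived equivalences between integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

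\begin{document}

\begin{abstract}
We show that derived equivalent integral group rings of finite groups need not be isomorphic, or even Morita equivalent. There are arbitrarily large families of such groups, all of odd order and with cyclic commutator subgroup. In particular the positive solutions of the isomorphism problem for metabelian and for supersolvable groups do not extend to derived categories. The equivalences are obtained by permuting the edges of a Brauer star at one prime and gluing with isomorphisms at the other primes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The isomorphism problem asks to what extent a finite group $G$ can be recovered from its integral group ring $\IZ G$. The ring determines $G$ if $G$ is abelian \cite{Higman}, metabelian \cite{Whitcomb}, nilpotent \cite{RS} or supersolvable \cite{Kimmerle}. It does not do so in general, by an example of Hertweck \cite{Hertweck}.

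Many invariants of $\IZ G$, for instance its center, its Hochschild cohomology and its algebraic $K$-theory, depend only on the derived category. So one would like to know how much is lost along the implications
\[
\text{isomorphic}\;\Longrightarrow\;\text{Morita equivalent}\;\Longrightarrow\;\text{derived equivalent}.
\]
For blocks at a single prime there are many derived equivalences that are not Morita equivalences, see \cite{KZ}. An equivalence over $\IZ$ has to match all blocks at all primes at once. To our knowledge it has been open whether derived equivalent integral group rings of finite groups are always isomorphic, and whether the derived category of $\IZ G$ determines a metabelian group $G$. We answer both questions in the negative.

\begin{theorem}
\label{thm:main}
For every odd prime $p$ there are finite groups $G_1,\dots,G_{p-1}$ of odd order and with cyclic commutator subgroup such that the rings $\IZ G_k$ are all derived equivalent, but no two of them are Morita equivalent.
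\end{theorem}

The groups are described in Example~\ref{ex:groups}. For $p=3$ they can be taken of order $3^4\cdot 7\cdot 13\cdot 19$. The equivalences come from the following general result. Here $C_r$ is the cyclic group of order $r$.

\begin{theorem}
\label{thm:twist}
Let $E$ be a finite group, $r$ a prime and $\lambda\colon E\to(\IZ/r)^\times$ a homomorphism whose image has order $e$. Suppose that this image is generated by $\lambda(c)$, where $c\in E$ is central and $c^{r-1}=1$. Then for every integer $k$ prime to $e$ there is a two-sided tilting complex between
\[
\IZ[C_r\rtimes_{\lambda^k}E]\quad\text{and}\quad\IZ[C_r\rtimes_{\lambda}E].
\]
In particular these rings are derived equivalent.
\end{theorem}

Since the equivalences are defined over $\IZ$, they allow arbitrary coefficients.

\begin{corollary}
\label{cor:coefficients}
There are non-isomorphic finite groups $G$ and $H$, both metabelian and supersolvable, such that for every ring $R$ the group rings $RG$ and $RH$ are derived equivalent and have isomorphic algebraic $K$-groups.
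\end{corollary}

Thus the theorems of Whitcomb and Kimmerle have no derived analog. The theorem of Roggenkamp and Scott on nilpotent groups does have one, see Remark~\ref{rem:nilpotent}.

Let us explain where the equivalences come from. At the prime $r$ the two rings in Theorem~\ref{thm:twist} are governed by a Brauer tree which is a star with $e$ edges. Replacing $\lambda$ by $\lambda^k$ changes the cyclic order of the edges. A Morita equivalence has to respect this order. A derived equivalence can move an edge past its neighbor, but this shifts one character by two degrees. The other primes tie the characters of $E$ together, so one cannot shift them independently. We show that every reordering can be carried out in such a way that all characters of $E$ receive the same shift. This makes it possible to glue.

Tilting complexes for Brauer tree algebras go back to Rickard \cite{Rickard-stable}. The corresponding orders are Roggenkamp's Green orders \cite{Roggenkamp}, and their derived equivalences are treated by K\"onig and Zimmermann \cite{KZ}. Moving a single edge is an idea of Kauer \cite{Kauer}, and the three-term complex that we use is a version over $\IZ_r$ of the one underlying the braid group action of Schaps and Zakay-Illouz \cite{SZ}. Our gluing lemma is a derived form of the local-global principle behind Fr\"ohlich's localization sequence \cite{Froehlich}; for derived Picard groups see Rouquier and Zimmermann \cite{RZ}. Twisting an action in order to obtain metabelian groups with the same group algebras over all fields is due to Dade \cite{Dade}. What we add is the control of the degree shifts and the resulting equivalences over $\IZ$. We do not decide whether Morita equivalent integral group rings are always isomorphic.

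\medskip
Here is a list of the sections.

\begin{tabular}{ll}
\ref{sec:intro}. & Introduction\\
\ref{sec:tilting}. & Tilting complexes and their types\\
\ref{sec:order}. & The order $B(<)$\\
\ref{sec:crossed}. & The group rings as crossed products\\
\ref{sec:applications}. & Applications\\
\ref{sec:gluing}. & The gluing lemma\\
 & References
\end{tabular}

\section{Tilting complexes and their types}
\label{sec:tilting}

Modules are right modules, complexes are graded cohomologically, and $\IZ_\ell$ denotes the $\ell$-adic integers. Let $R$ be a principal ideal domain of characteristic zero. Let $\Lambda$ and $\Lambda'$ be $R$-algebras that are finitely generated free $R$-modules.

A \emph{tilting complex} over $\Lambda$ is a perfect complex $T$ which generates the perfect complexes as a thick subcategory and satisfies $\Hom(T,T[n])=0$ for $n\neq0$. A \emph{two-sided tilting complex} between $\Lambda'$ and $\Lambda$ is a complex $X$ of $R$-central $\Lambda'$-$\Lambda$-bimodules for which $-\otimes^L_{\Lambda'}X$ is an equivalence of derived categories. We use the following facts from the Morita theory of Rickard \cite{Rickard-Morita,Rickard-functors}, see also \cite{Keller,KZ}.

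\begin{theorem}
\label{thm:rickard}
\begin{enumerate}[(i)]
\item A complex of bimodules $X$ is a two-sided tilting complex if and only if it is perfect on either side and the canonical maps $\Lambda'\to\RHom_\Lambda(X,X)$ and $\Lambda^{\mathrm{op}}\to\RHom_{\Lambda'}(X,X)$ are quasi-isomorphisms.
\item Given a tilting complex $T$ over $\Lambda$ and an isomorphism of $R$-algebras $\Lambda'\cong\End(T)$, there is a two-sided tilting complex which is isomorphic to $T$ over $\Lambda$, compatibly with the action of $\Lambda'$.
\item Two-sided tilting complexes can be composed by the derived tensor product, and they have inverses. For every $R$-algebra $A$ the complex $A\otimes^L_RX$ induces a derived equivalence between $A\otimes_R\Lambda'$ and $A\otimes_R\Lambda$.
\end{enumerate}
\end{theorem}

Suppose for a moment that $R$ is a field and that $\Lambda$ and $\Lambda'$ are semisimple. Then all bimodules are semisimple. Hence a two-sided tilting complex has the form $X\cong\bigoplus_iX_i[-n_i]$, where $X_i$ is an invertible bimodule between simple factors $\Lambda_i'$ and $\Lambda_i$, and each simple factor occurs once. It determines an isomorphism of centers $\gamma\colon Z(\Lambda')\to Z(\Lambda)$ by the rule $zx=x\gamma(z)$.

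\begin{definition}
\label{def:type}
The \emph{type} of $X$ consists of the isomorphism $\gamma$ and the degrees $n_i$. For a two-sided tilting complex $X$ between $\IZ_\ell$-orders in semisimple algebras we define the type to be that of $\IQ\otimes X$.
\end{definition}

\begin{remark}[The type determines the rational complex]
\label{rem:type}
Once the centers are identified by $\gamma$, the bimodule $X_i$ is the unique simple module over the simple algebra $\Lambda_i'\otimes_{Z(\Lambda_i)}\Lambda_i^{\mathrm{op}}$. So over a field two complexes of the same type are isomorphic. Under composition the isomorphisms $\gamma$ compose and the degrees add. Passing to the inverse changes the sign of the degrees.
\end{remark}

\section{The order $B(<)$}
\label{sec:order}

Fix a prime $r$ and a finite totally ramified extension $L$ of $\IQ_r$. Let $\calo$ be its valuation ring and $\fm$ the maximal ideal, so that $\calo/\fm=\IF_r$. Let $I$ be a set with $e$ elements.

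\begin{definition}
\label{def:B}
For a total order $<$ on $I$ let
\[
B(<)\subset\IZ_r^I\times M_I(\calo)
\]
be the ring of all pairs $(\alpha,b)$ such that $b_{ml}\in\fm$ for $m<l$, and $\alpha_l\equiv b_{ll}$ modulo $\fm$ for all $l$.
\end{definition}

All these rings are orders in the same algebra $\IQ_r^I\times M_I(L)$, whose center is $\IQ_r^I\times L$.

\begin{remark}[Rotation]
\label{rem:rotation}
Let $<'$ arise from $<$ by moving the largest element $i$ to the bottom. Take the diagonal matrix with a generator of $\fm$ in position $i$ and $1$ elsewhere. Conjugation by it is an isomorphism $B(<)\to B(<')$ which is the identity on the center.
\end{remark}

\begin{example}[Frobenius groups]
\label{ex:frobenius}
Let $a\in(\IZ/r)^\times$ have order $e$ and put
\[
\Phi_a=\langle x,s\mid x^r=s^e=1,\ sxs^{-1}=x^a\rangle .
\]
Let $\zeta$ be a primitive $r$-th root of unity and $\sigma(\zeta)=\zeta^a$. Let $L$ be the fixed field of $\sigma$ in $\IQ_r(\zeta)$. Let $I\subset\IZ_r^\times$ be the group of $e$-th roots of unity, and let $\omega\in I$ be the lift of $a$. Order $I$ by
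\[
1<_a\omega<_a\dots<_a\omega^{e-1}.
\]
We claim that $\IZ_r\Phi_a\cong B(<_a)$.

The ring $\IZ_rC_r$ is the pullback of $\IZ_r$ and $\IZ_r[\zeta]$ over $\IF_r$. Therefore $\IZ_r\Phi_a$ is the pullback of $\IZ_r\langle s\rangle$ and the skew group ring $\IZ_r[\zeta]\rtimes\langle s\rangle$ over $\IF_r\langle s\rangle$. Identify $\IZ_r\langle s\rangle$ with $\IZ_r^I$ by $s\mapsto(i)_{i\in I}$, and let $\varepsilon_i$ be its primitive idempotents.

Since $\sigma(\zeta-1)\equiv a(\zeta-1)$ modulo $(\zeta-1)^2$, the component $\pi$ of $\zeta-1$ in the $\omega$-eigenspace of $\sigma$ is a uniformizer of $\IZ_r[\zeta]$. So $1,\pi,\dots,\pi^{e-1}$ is an $\calo$-basis of $\IZ_r[\zeta]$, and $\pi^e$ generates $\fm$. The skew group ring acts faithfully on $\IZ_r[\zeta]$, and $\varepsilon_{\omega^n}$ acts as the projection onto $\calo\pi^n$ for $0\le n<e$. The ring is spanned over $\calo$ by the elements $\pi^d\varepsilon_i$ with $d\geq0$. Hence it is identified with the ring of all $b\in M_I(\calo)$ such that $b_{ml}\in\fm$ for $m<_al$. Its map to $\IF_r\langle s\rangle=\IF_r^I$ reduces the diagonal entries. This proves the claim.

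If $a$ is replaced by $a^k$ with $k$ prime to $e$, then the order on $I$ changes. The set $I$, the field $L$ and the identification of the center $\IQ_r\langle s\rangle\times L$ with $\IQ_r^I\times L$ stay the same.
\end{example}

For two total orders let $D(<,<')\subset\IZ^I$ be the set of those $(d_i)_{i\in I}$ for which there is a two-sided tilting complex between $B(<')$ and $B(<)$ of the following type: it induces the identity of $\IQ_r^I\times L$, the factor $M_I(L)$ has degree $0$, and the $i$-th factor $\IQ_r$ has degree $2d_i$. We write $\delta_i$ for the standard basis vectors of $\IZ^I$.

\begin{proposition}
\label{prop:move}
Let $j<i$ be neighbors, and let $<'$ arise from $<$ by interchanging them. Then $\delta_i\in D(<,<')$.
\end{proposition}

\begin{proof}
Write $B=B(<)$. Let $\varepsilon_l$ be the diagonal idempotents and $P_l=\varepsilon_lB$. Put
\[
\Omega=\{(\alpha,\beta)\in\IZ_r\times\calo\mid\alpha\equiv\beta \bmod \fm\}.
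\]
Then $\Hom(P_l,P_m)=\varepsilon_mB\varepsilon_l$ is $\calo$ for $l<m$, it is $\fm$ for $l>m$, and it is $\Omega$ for $l=m$. Composition is multiplication, and we regard $\fm$ as the ideal $0\times\fm$ of $\Omega$. For $\nu=(r,0)\in\Omega$ the sequence
\begin{equation}
\label{eq:exact}
0\to\fm\to\Omega\xrightarrow{\nu}\Omega\xrightarrow{\pr_2}\calo\to0
\end{equation}
is exact. Let $\iota\colon P_j\to P_i$ correspond to $1\in\calo$. Define the complex
\[
T_i=\bigl(P_j\xrightarrow{\nu}P_j\xrightarrow{\iota}P_i\bigr)
\]
in degrees $0,1,2$, and put $T=T_i\oplus\bigoplus_{l\neq i}P_l$. The thick subcategory generated by $T$ contains all $P_l$. We compute the morphisms between the summands of $T$.

Since $i$ and $j$ are neighbors, for $l\neq i,j$ composition with $\iota$ identifies $N_l=\Hom(P_l,P_j)$ with $\Hom(P_l,P_i)$, and $\Hom(P_i,P_l)$ with $N_l'=\Hom(P_j,P_l)$. So the complex $\RHom(P_l,T_i)$, in degrees $0,1,2$, is
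\[
\begin{array}{ll}
N_l\xrightarrow{0}N_l\xrightarrow{\id}N_l&\text{for } l\neq i,j,\\
\Omega\xrightarrow{\nu}\Omega\xrightarrow{\pr_2}\calo&\text{for } l=j,\\
\fm\xrightarrow{0}\fm\longrightarrow\Omega&\text{for } l=i.
\end{array}
\]
Up to signs the complex $\RHom(T_i,P_l)$, in degrees $-2,-1,0$, is
\[
\begin{array}{ll}
N_l'\xrightarrow{\id}N_l'\xrightarrow{0}N_l'&\text{for } l\neq i,j,\\
\fm\longrightarrow\Omega\xrightarrow{\nu}\Omega&\text{for } l=j.
\end{array}
\]
By \eqref{eq:exact} the complexes with $l\neq i$ have cohomology only in degree $0$. For $l\ne i,j$ we obtain
\begin{equation}
\label{eq:homs}
\begin{aligned}
\Hom(P_l,T_i)&=N_l,&\quad\Hom(T_i,P_l)&=N_l',\\
\Hom(P_j,T_i)&=\fm,&\quad\Hom(T_i,P_j)&=\calo .
\end{aligned}
\end{equation}
The complex $\RHom(P_i,T_i)$ has cohomology $\fm$ in degree $0$ and $\IZ_r$ in degree $2$.

Now consider the triangle $P_i[-2]\to T_i\to U$, where $U=(P_j\xrightarrow{\nu}P_j)$ lies in degrees $0,1$. The element $\nu$ annihilates $\Hom(P_j,T_i)=\fm$. Hence $\Hom(U,T_i[n])$ is $\fm$ for $n=-1,0$ and vanishes otherwise. The group $\Hom(P_i[-2],T_i[n])$ is $\fm$ for $n=-2$, is $\IZ_r$ for $n=0$, and vanishes otherwise. The boundary map
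\[
\Hom(P_i,T_i)\to\Hom(U,T_i[-1])=\Hom(P_j,T_i)
\]
is composition with $\pm\iota$, so it is bijective. The long exact sequence shows that $\Hom(T_i,T_i[n])=0$ for $n\neq0$ and yields
\begin{equation}
\label{eq:end}
0\to\fm\to\End(T_i)\to\IZ_r\to0 .
\end{equation}
Here $\beta\in\fm$ is sent to the chain map which is $(0,\beta)$ in degree $0$ and zero elsewhere. Thus $T$ is a tilting complex and $\End(T)$ is torsion-free.

Let $V_l$ be the simple module of the $l$-th factor $\IQ_r$, and let $W$ be that of $M_I(L)$. Then $\IQ\otimes P_l=V_l\oplus W$ and
\[
\IQ\otimes T_i\cong V_i[-2]\oplus W,
\]
where $W$ comes from the copy of $P_j$ in degree $0$. This identifies $\End(\IQ\otimes T)$ with $\IQ_r^I\times M_I(L)$ in such a way that each central element of $\IQ\otimes B$ acts as itself. By \eqref{eq:end} the image of $\End(T_i)$ in $\IQ_r\times L$ is $\IZ_r\cdot(1,1)+(0\times\fm)=\Omega$. Together with \eqref{eq:homs} this shows that $\End(T)=B(<')$. Theorem~\ref{thm:rickard}~(ii) gives a two-sided tilting complex of the required type.
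\end{proof}

The next corollary is the step that will allow us to pass from $\IZ_r$ to $\IZ$.

\begin{corollary}
\label{cor:constant}
Let $e\geq3$. For any two total orders on $I$ the set $D(<,<')$ contains $(0,\dots,0)$ or $(1,\dots,1)$.
\end{corollary}

\begin{proof}
By Remark~\ref{rem:type} we have
\[
D(<,<')+D(<',<'')\subset D(<,<'')\quad\text{and}\quad D(<',<)=-D(<,<').
\]
Any two orders are connected by interchanges of neighbors, so none of these sets is empty. It follows that they are all cosets of one subgroup $D\subset\IZ^I$.

Given $i\neq j$, choose an order in which they are neighbors and interchange them twice. Proposition~\ref{prop:move} shows that $\delta_i+\delta_j\in D$. As $e\geq3$, these vectors generate the group of all vectors with even coordinate sum. If $e$ is odd, then $(1,\dots,1)$ has odd coordinate sum, and we are done.

Let $e$ be even. Move the largest element $i$ of an order $<$ to the bottom by $e-1$ interchanges, and call the result $<'$. Then $D(<,<')$ contains $(e-1)\delta_i$. It also contains $0$, by Remark~\ref{rem:rotation}. So $D$ contains a vector with odd coordinate sum, and $D=\IZ^I$.
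\end{proof}

\section{The group rings as crossed products}
\label{sec:crossed}

We now prove Theorem~\ref{thm:twist}. If $e\leq2$, then $\lambda^k=\lambda$, so we assume $e\geq3$. Put
\[
K=\ker\lambda,\qquad a=\lambda(c),\qquad z=c^e,\qquad G_k=C_r\rtimes_{\lambda^k}E .
\]
The element $z$ is central in $K$ and satisfies
\begin{equation}
\label{eq:z}
z^{(r-1)/e}=1 .
\end{equation}
Let $x$ generate $C_r$. For a commutative ring $R$ the group ring $RG_k$ is a crossed product of $R[C_r\times K]$ with a cyclic group of order $e$. It has the basis $1,c,\dots,c^{e-1}$ over this subring, the element $c$ commutes with $K$, and
\[
cxc^{-1}=x^{a^k},\qquad c^e=z .
\]

As before let $\zeta$ be a primitive $r$-th root of unity and $\sigma(\zeta)=\zeta^a$. Let $F$ be the fixed field of $\sigma$ in $\IQ(\zeta)$. If $r$ is invertible in $R$, then
\begin{equation}
\label{eq:split}
RG_k=RE\times\Gamma_k(R),\qquad
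\Gamma_k(R)=\bigoplus_{n=0}^{e-1}\bigl(\IZ[\zeta]\otimes RK\bigr)c^n ,
\end{equation}
where $x$ corresponds to $(1,\zeta)$. For $0<n<e$ the element $\sigma^{kn}(\zeta)-\zeta$ is invertible, so the center of $\Gamma_k(R)$ lies in the summand with $n=0$. In particular
\begin{equation}
\label{eq:center}
Z(\IQ G_k)=Z(\IQ E)\times\bigl(F\otimes Z(\IQ K)\bigr),
\end{equation}
and the right hand side does not depend on $k$.

\begin{definition}
Let $R$ be $\IQ$ or $\IZ_\ell$ and let $m\in\IZ$. A two-sided tilting complex between $RG_k$ and $RG_1$ is \emph{of type $m$} if it induces the identity of \eqref{eq:center} (tensored with $\IQ_\ell$ if $R=\IZ_\ell$), and the simple factors coming from $E$ have degree $2m$, while all others have degree $0$.
\end{definition}

\begin{proposition}
\label{prop:at-r}
There is a two-sided tilting complex between $\IZ_rG_k$ and $\IZ_rG_1$ of type $0$ or of type $1$.
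\end{proposition}

\begin{proof}
The ring $\IZ_r$ contains the roots of unity of order dividing $r-1$. By \eqref{eq:z} the ring $\IZ_r\langle z\rangle$ is a product of copies of $\IZ_r$ and contains a unit $w$ with $w^e=z$. Put $s=w^{-1}c\in\IZ_rE$. Then $s^e=1$, the element $s$ commutes with $K$, and it acts on $x$ in the same way as $c$. With Example~\ref{ex:frobenius} we obtain
\begin{equation}
\label{eq:tensor}
\IZ_rG_k\cong\IZ_rK\otimes_{\IZ_r}\IZ_r\Phi_{a^k}\cong\IZ_rK\otimes_{\IZ_r}B(<_{a^k}),
\end{equation}
where $L=\IQ_r\otimes F$. This identifies the tensor product of \eqref{eq:center} and $\IQ_r$ with $Z(\IQ_rK)\otimes(\IQ_r^I\times L)$. The identification does not depend on $k$, because $s$ does not. The factors coming from $E$ are those of $\IQ_rK\otimes\IQ_r^I$.

Take the complex between $B(<_{a^k})$ and $B(<_a)$ provided by Corollary~\ref{cor:constant}, and tensor it with $\IZ_rK$. By Theorem~\ref{thm:rickard}~(iii) the result is a two-sided tilting complex, and it is of type $0$ or $1$.
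\end{proof}

\begin{proposition}
\label{prop:away}
Let $R=\IQ$, or $R=\IZ_\ell$ with $\ell\neq r$. For every $m$ there is a two-sided tilting complex of type $m$ between $RG_k$ and $RG_1$.
\end{proposition}

\begin{proof}
It suffices to find an isomorphism $\Gamma_k(R)\to\Gamma_1(R)$ which is the identity on $\IZ[\zeta]\otimes RK$. Indeed, by \eqref{eq:split} we can then take the complex $RE[-2m]\oplus\Gamma_1(R)$.

Choose an odd integer $j$ with $jk\equiv1$ modulo $e$, and let $d=c^j\in\Gamma_k(R)$. Then $1,d,\dots,d^{e-1}$ is again a basis over $\IZ[\zeta]\otimes RK$. The element $d$ commutes with $K$, acts on $\IZ[\zeta]$ by $\sigma$, and satisfies $d^e=z^j$. Let $\sigma$ act on the commutative ring $S=\IZ[\zeta]\otimes R\langle z\rangle$ through the first factor. Suppose that there is a unit $y\in S$ with
\begin{equation}
\label{eq:norm}
y\,\sigma(y)\cdots\sigma^{e-1}(y)=z^{j-1}.
\end{equation}
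Then $yc\in\Gamma_1(R)$ commutes with $K$, acts on $\IZ[\zeta]$ by $\sigma$, and satisfies $(yc)^e=z^j$. So $d\mapsto yc$ defines the desired isomorphism. It remains to solve \eqref{eq:norm}.

Let $R=\IZ_\ell$. As $\ell$ is unramified in $\IQ(\zeta)$, the ring $S$ is a finite \'etale Galois extension of $S^\sigma$. The latter is a product of complete local rings with finite residue fields. For a finite \'etale algebra over a finite field the norm is surjective on units. The norm is a smooth morphism, so by Hensel's lemma $S^\times\to(S^\sigma)^\times$ is surjective as well.

Let $R=\IQ$. Then $S$ is a product of fields $\IQ(\zeta,\xi)$, where the image $\xi$ of $z$ is a root of unity of order dividing $(r-1)/e$. We have to show that $\xi^{j-1}$ is a norm in the cyclic extension $\IQ(\zeta,\xi)/F(\xi)$ of degree $e$. By the Hasse norm theorem this can be checked at each place of $F(\xi)$. At a finite place not above $r$ the extension is unramified, so every unit is a norm. At a place above $r$ the element $\xi$ is the $e$-th power of a root of unity in $\IQ_r$, so it is a norm. If there is a real place, then $\xi=\pm1$, and $\xi^{j-1}=1$ because $j$ is odd.
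\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $m\in\{0,1\}$ be the type of the complex in Proposition~\ref{prop:at-r}. By Proposition~\ref{prop:away} there are two-sided tilting complexes of type $m$ over $\IQ$ and over $\IZ_\ell$ for all $\ell\neq r$. Lemma~\ref{lem:gluing} below yields a two-sided tilting complex between $\IZ G_k$ and $\IZ G_1$.
\end{proof}

\begin{remark}[Local isomorphisms]
\label{rem:local}
The groups $\Phi_{a^k}$ and $\Phi_a$ are isomorphic. So \eqref{eq:tensor} and the proof of Proposition~\ref{prop:away} show that $\IZ_\ell G_k\cong\IZ_\ell G_1$ for every prime $\ell$. An obstruction to Morita equivalence must therefore compare different primes.
\end{remark}

\section{Applications}
\label{sec:applications}

To deduce Theorem~\ref{thm:main} we need a group $E$ whose structure distinguishes $\lambda$ from its powers.

\begin{example}[The groups of Theorem~\ref{thm:main}]
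\label{ex:groups}
Let $p$ be an odd prime. Consider the group of order $p^4$
\[
P=\langle u,v,c\mid u^p=v^p=c^{p^2}=1,\ [u,c]=[v,c]=1,\ [u,v]=c^p\rangle .
\]
Its abelianization $A$ is an $\IF_p$-vector space with basis $u,v,c$. Let $u^*,v^*,c^*$ be the dual basis. Choose distinct primes $q_1,q_2,r$ with $q_1\equiv q_2\equiv1$ modulo $p$ and $r\equiv1$ modulo $p^2$. Choose elements $a_1,a_2,a$ of order $p$ in $\IF_{q_1}^\times$, $\IF_{q_2}^\times$, $\IF_r^\times$, and define characters of $A$ by
\[
\lambda_1(g)=a_1^{u^*(g)},\qquad\lambda_2(g)=a_2^{v^*(g)},\qquad\lambda(g)=a^{c^*(g)} .
\]
For $1\leq k\leq p-1$ put
\[
G_k=(C_{q_1}\times C_{q_2}\times C_r)\rtimes P,
\]
where $P$ acts on the three factors by $\lambda_1$, $\lambda_2$ and $\lambda^k$. The commutator subgroup of $G_k$ is the cyclic group $C_{q_1q_2r}\times\langle c^p\rangle$, and the abelianization is $A$. For $p=3$ one can take $(q_1,q_2,r)=(7,13,19)$.
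\end{example}

\begin{proposition}
\label{prop:not-morita}
In Example~\ref{ex:groups}, if $\IZ G_{k'}$ and $\IZ G_k$ are Morita equivalent, then $k'=k$.
\end{proposition}

\begin{proof}
Let $M$ be an invertible $\IZ G_{k'}$-$\IZ G_k$-bimodule. By a theorem of Swan \cite{Swan}, a finitely generated projective module over the integral group ring of a finite group becomes free after tensoring with $\IQ$ or with $\IZ_\ell$. If $M$ has rank $n$ over $\IZ G_k$, then $\IQ G_{k'}\cong M_n(\IQ G_k)$. The two groups have the same order, so $n=1$. Choosing generators we obtain isomorphisms
\[
\varphi_0\colon\IQ G_{k'}\to\IQ G_k\quad\text{and}\quad\varphi_\ell\colon\IZ_\ell G_{k'}\to\IZ_\ell G_k
\]
for all primes $\ell$. Over $\IQ_\ell$ the maps $\varphi_0$ and $\varphi_\ell$ differ by an inner automorphism.

Pass to the largest commutative quotients. The automorphism $\alpha$ of $\IQ A$ induced by $\varphi_0$ then agrees with the automorphism of $\IZ_\ell A$ induced by $\varphi_\ell$, for every $\ell$. Hence $\alpha$ restricts to an automorphism of $\IZ A$. The units of finite order in $\IZ A$ are the elements of $\pm A$, see \cite{Higman}. Since $A$ has odd order, $\alpha$ comes from an automorphism of the group $A$.

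Let $\ell\in\{q_1,q_2,r\}$, and regard a character $\chi\colon A\to\IF_\ell^\times$ as a module. The Sylow $\ell$-subgroup $C_\ell$ is normal, so $H^1(G_k;\chi)=\Hom_{G_k}(C_\ell,\chi)$. This is non-zero exactly when $\chi$ is the character by which $A$ acts on $C_\ell$. Cohomology can be computed as Ext over the group algebra, so $\varphi_\ell$ induces $H^1(G_k;\chi)\cong H^1(G_{k'};\chi\circ\alpha)$. We conclude that $\lambda_1\circ\alpha=\lambda_1$, $\lambda_2\circ\alpha=\lambda_2$ and $\lambda^k\circ\alpha=\lambda^{k'}$. In other words
\begin{equation}
\label{eq:alpha}
\alpha^*u^*=u^*,\qquad\alpha^*v^*=v^*,\qquad k\cdot\alpha^*c^*=k'\cdot c^* .
\end{equation}

Now we use the prime $p$. The kernel of $G_k\to P$ has order prime to $p$. So the kernel of inflation $H^2(A;\IF_p)\to H^2(G_k;\IF_p)$ is that of inflation to $P$. By the five-term exact sequence it is the line spanned by the class $\eta$ of the central extension $P\to A$. The same holds for $G_{k'}$. Inflation is the map on Ext induced by the projection of group algebras, and $\varphi_p$ lifts $\alpha$. Therefore $\alpha^*\eta$ is a multiple of $\eta$.

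As $p$ is odd, the commutator pairing and the $p$-th power map give a natural isomorphism $H^2(A;\IF_p)\cong\bigwedge^2A^*\oplus A^*$. It sends $\eta$ to $(u^*\wedge v^*,c^*)$. By \eqref{eq:alpha} the map $\alpha^*$ fixes the first component. Hence it fixes $c^*$ as well, and $k=k'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:coefficients}]
In Example~\ref{ex:groups} we have $G_k=C_r\rtimes_{\lambda^k}E$ with $E=(C_{q_1}\times C_{q_2})\rtimes P$. The element $c$ is central in $E$, its order $p^2$ divides $r-1$, and $\lambda(c)$ generates the image of $\lambda$, which has order $p$. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:twist} and Proposition~\ref{prop:not-morita}.

For the corollary take $G=G_1$ and $H=G_2$. A finite group with cyclic commutator subgroup is metabelian and supersolvable. The rings $RG$ and $RH$ are derived equivalent by Theorem~\ref{thm:rickard}~(iii), and derived equivalent rings have isomorphic $K$-groups \cite{DS}.
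\end{proof}

\begin{remark}[Nilpotent groups]
\label{rem:nilpotent}
Our groups are extensions of a cyclic group by a $p$-group. Known results rule out nilpotent examples, as follows. Let $G$ be nilpotent with Sylow $p$-subgroup $Q$, and let $H$ be a finite group with $\IZ H$ derived equivalent to $\IZ G$. Every block of $\IZ_pG$ is a matrix ring over $\calo Q$, for an unramified extension $\calo$ of $\IZ_p$. An algebra derived equivalent to a local algebra is Morita equivalent to it \cite{RZ}. So the principal block of $\IZ_pH$ is Morita equivalent to some $\calo Q$, and the trivial module is its only simple module. This forces $H$ to be $p$-nilpotent. The block is then $\IZ_pQ'$ for a Sylow subgroup $Q'$ of $H$, and $\IZ_pQ'\cong\IZ_pQ$. By \cite{RS} we get $Q'\cong Q$. Since this holds for all $p$, we have $H\cong G$.
\end{remark}

\section{The gluing lemma}
\label{sec:gluing}

It remains to justify the last step in the proof of Theorem~\ref{thm:twist}.

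\begin{lemma}
\label{lem:gluing}
Let $\Lambda$ and $\Lambda'$ be $\IZ$-orders in semisimple $\IQ$-algebras. Let $X_0$ be a two-sided tilting complex between $\IQ\otimes\Lambda'$ and $\IQ\otimes\Lambda$. Suppose that for every prime $\ell$ there is a two-sided tilting complex $X_\ell$ between $\IZ_\ell\otimes\Lambda'$ and $\IZ_\ell\otimes\Lambda$ which has the same type as $\IQ_\ell\otimes X_0$. Then there is a two-sided tilting complex between $\Lambda'$ and $\Lambda$.
\end{lemma}

\begin{proof}
We work in derived categories of bimodules. The complex $X_0$ is a sum of shifted invertible bimodules between simple factors. Choose a bimodule lattice in each of these bimodules and in its inverse. After inverting a suitable integer $N\geq1$, both orders contain all central idempotents of the rational algebras, and the chosen lattices become mutually inverse. So there is a two-sided tilting complex $Y$ between $\Lambda'[1/N]$ and $\Lambda[1/N]$ with $\IQ\otimes Y\cong X_0$.

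Let $\ell$ divide $N$. By Remark~\ref{rem:type} there is an isomorphism
\[
\IZ_\ell\otimes Y\cong\IQ_\ell\otimes X_0\cong\IQ\otimes X_\ell .
\]
Represent $X_\ell$ by a complex of projective bimodules, and put $J_\ell=(\IQ\otimes X_\ell)/X_\ell$. The terms of $J_\ell$ are $\ell$-primary torsion groups. We have morphisms
\[
Y\to\IZ_\ell\otimes Y\cong\IQ\otimes X_\ell\to J_\ell ,
\]
and we define a complex $X$ of $\Lambda'$-$\Lambda$-bimodules by an exact triangle
\[
X\to Y\to\bigoplus_{\ell\mid N}J_\ell\to X[1] .
\]

Inverting $N$ kills the third term, so $X[1/N]\cong Y$. Tensoring with $\IZ_\ell$ for $\ell\mid N$ leaves $J_\ell$ unchanged and kills the other summands. It turns the second map of the triangle into the projection $\IQ\otimes X_\ell\to J_\ell$. Hence $\IZ_\ell\otimes X\cong X_\ell$. Thus $X$ becomes a two-sided tilting complex over each factor of the faithfully flat $\IZ$-algebra
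\[
\IZ'=\IZ[1/N]\times\prod_{\ell\mid N}\IZ_\ell .
\]

We verify the criterion of Theorem~\ref{thm:rickard}~(i). By faithful flatness the cohomology of $X$ is bounded and finitely generated over $\IZ$. For the same reason $X$ has finite Tor-amplitude over $\Lambda$ and over $\Lambda'$. These rings are noetherian, so $X$ is perfect on either side. Consequently $\RHom_\Lambda(X,X)$ and $\RHom_{\Lambda'}(X,X)$ commute with base change to $\IZ'$. The two canonical maps in the criterion become quasi-isomorphisms over $\IZ'$, and therefore they are quasi-isomorphisms.
\end{proof}

\end{document}
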